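\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of the Denjoy--Clarkson property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derivative which lies in a closed subset of the line almost everywhere lies in it everywhere. Weil asked whether the same holds for gradients, and Buczolich found a counterexample. We characterize, in every dimension, the closed sets for which it does hold, by a geometric condition similar to dentability. The property turns out to be local. A set with finitely many connected components has it if and only if these components are convex, while a planar Cantor set may fail it. We also obtain everywhere differentiable solutions of Hamilton--Jacobi equations without coercivity.
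\end{abstract}

\maketitle

\section{Introduction.}

By a theorem of Denjoy and Clarkson \cite{De,Cl}, the preimage of an open set under the derivative of a function of one variable is empty or has positive measure. The gradient problem of Weil asked whether this is true in $\R^n$, and Buczolich \cite{B2} showed that it is not. The aim of this paper is to find all the open sets for which it is true. It is convenient to work with their complements. Throughout, \emph{differentiable} means Fr\'echet differentiable at every point.

\begin{defn}
A closed set $K\subset\R^n$ is a \emph{Denjoy--Clarkson set} if, for every open set $\Omega\subset\R^n$ and every differentiable $u:\Omega\to\R$ such that $\nabla u\in K$ almost everywhere, we have $\nabla u\in K$ everywhere.
\end{defn}

This class is stable under intersections. It contains the closed half spaces, as one sees by applying the one-dimensional theorem on almost every line of a given direction and using the continuity of $u$. So it contains all closed convex sets. On the other hand, by a result of Deville and Matheron \cite{DMat}, if $n\geqslant2$ it does not contain the complement of any nonempty bounded open set.

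Let us fix some notation. We write $|\cdot|$ for the Euclidean norm, $\lambda$ for Lebesgue measure, and $\conv A$, $\aff A$, $\Int A$ for the convex hull, the affine hull and the interior of $A$. Hyperplanes are affine, and balls have positive radius. A \emph{continuum} is a nonempty compact connected set. A \emph{cell} is a nonempty open convex subset of $\R^n$. A \emph{pair} $(U,C)$ consists of a cell $C$ and an open, possibly empty, set $U\subset C$.

\begin{defn}\label{fill}
Let $K\subset\R^n$ be closed. A family $\F$ of pairs is \emph{$K$-stable} if every $(U,C)\in\F$ satisfies the following conditions.
\begin{itemize}
\item[(a)] $\overline C\cap K\neq\emptyset$ or $C=\conv U$.
\item[(b)] For every $\varepsilon>0$ and every open set $L$ with $U\subset L\subsetneq C$, there is $(U',C')\in\F$ such that
$$U'\subset L,\qquad C'\subset C,\qquad C'\not\subset L,\qquad \diam C'<\varepsilon.$$
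\end{itemize}
We say that $K$ \emph{fills} the cell $C$ if some $K$-stable family contains a pair $(U,C)$ with $U\subset K$. If $C$ is a cell of an affine subspace $\Pi$ of positive dimension, we say that $K$ fills $C$ if $K\cap\Pi$ fills $C$ in the space $\Pi$.
\end{defn}

One may think of $L$ as the part of $C$ which has already been reached from $K$. Condition (b) says that a further piece, as small as we wish, can always be cut off from what remains. Our main result is that this notion, which involves neither functions nor measures, decides the gradient problem.

\begin{thm}\label{main}
A closed subset of $\R^n$ is a Denjoy--Clarkson set if and only if it contains every convex set that it fills.
\end{thm}

\begin{rem}
The criterion can be read as a game, whose positions are the pairs satisfying (a). At the position $(U,C)$, one player names $\varepsilon$ and $L$ as in (b). The other must answer with a position $(U',C')$ as in (b), and loses if there is none. The positions from which he can avoid losing form the largest $K$-stable family.
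\end{rem}

For the sets met in practice, semialgebraic sets for instance, the answer is very simple.

\begin{cor}\label{components}
Let $K\subset\R^n$ be closed.
\begin{itemize}
\item[(i)] If $K$ is a Denjoy--Clarkson set, all its connected components are convex.
\item[(ii)] $K$ is a Denjoy--Clarkson set if and only if each point of $K$ is the center of a closed ball $V$ such that $K\cap V$ is a Denjoy--Clarkson set.
\item[(iii)] If the components of $K$ form a locally finite family, then $K$ is a Denjoy--Clarkson set if and only if they are all convex.
\end{itemize}
\end{cor}

For general closed sets, no condition on the individual components can suffice.

\begin{cor}\label{cantor}
There are a Cantor set $K\subset\R^2$ and a differentiable Lipschitz function $u:\R^2\to\R$ such that $\nabla u\in K$ almost everywhere and $\nabla u(0)\notin K$.
\end{cor}

One half of Theorem \ref{main} comes from the following existence result.

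\begin{thm}\label{exist}
Assume that the closed set $K$ fills the cell $C$. Let $\Omega\subset\R^n$ be open, let $\varphi\in C^1(\Omega)$ satisfy $\nabla\varphi(\Omega)\subset C$, and let $\eta>0$. There is a differentiable $u:\Omega\to\R$ such that $\nabla u\in\overline C$ everywhere, $\nabla u\in K$ almost everywhere, and
$$|u(x)-\varphi(x)|\leqslant\eta\min\{1,\dist(x,\R^n\setminus\Omega)\}^2\qquad(x\in\Omega).$$
\end{thm}

Let $\Omega$ be a bounded domain and $p\in\R^n$. Following \cite{DJ}, we call \emph{almost classical solution} of
\begin{equation}\label{dir}
\nabla u\in K\ \text{ a.e. in }\Omega,\qquad u(x)=\langle p,x\rangle\ \text{ on }\partial\Omega
\end{equation}
a solution which is continuous on $\overline\Omega$ and differentiable on $\Omega$. For $K=\{H=0\}$ this is the Hamilton--Jacobi equation $H(\nabla u)=0$. It is known that \eqref{dir} has a Lipschitz solution exactly when $p\in K\cup\Int\conv K$, see \cite{Ce,Fr}.

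\begin{cor}\label{HJ}
Let $K\subset\R^n$ be closed.
\begin{itemize}
\item[(i)] Assume that $K$ is connected and locally connected, and that some $a\in K$ has no relative neighborhood in $K$ contained in a hyperplane. Then $K$ fills $\Int\conv K$, and \eqref{dir} has an almost classical solution if and only if $p\in K\cup\Int\conv K$.
\item[(ii)] If $n=2$ and $K$ is arbitrary, \eqref{dir} has an almost classical solution if and only if $p$ belongs to $K$ or to a cell filled by $K$.
\end{itemize}
\end{cor}

Part (i) applies to $u_t+H(\nabla_xu)=0$ for every continuous $H$ which is not affine, and to overdetermined systems, such as the one in which $K$ is a helix. It also applies to $u_xu_y=0$. In that case $\conv K=\R^2$, so every continuous function on the plane is a uniform limit of differentiable functions satisfying $u_xu_y=0$ almost everywhere. We do not know whether (ii) holds for $n\geqslant3$.

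\begin{rem}
Mal\'y and Zelen\'y \cite{MZ} derived Buczolich's example from a game in which one player forces a sequence to converge. Deville and Matheron \cite{DMat} related such games to the Radon--Nikodym property and solved $\nabla u\in\partial G$ for bounded open sets $G$. Deville and Jaramillo \cite{DJ} treated equations with variable coefficients under assumptions of coercivity type. Other works concern the size of the exceptional set, which has positive one-dimensional measure if it is nonempty (a result of Buczolich, see \cite{HMWZ}) and can have Hausdorff dimension one \cite{Z}. Restrictions on the range of a gradient were found by Mal\'y \cite{M}, who proved a Darboux property, and by Buczolich \cite{B1}, who showed that the range of a planar counterexample must have certain convexity properties. The results above go further in two ways.
\begin{itemize}
\item[-] The construction does not need $K$ to surround the initial gradient. The set $K$ may be a curve, or totally disconnected.
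\item[-] There is a converse: whenever a counterexample exists for $K$, even one with unbounded gradient, the construction produces one.
\end{itemize}
\end{rem}

\begin{rem}
We force convergence by nested transfinite decompositions into small pieces, along which ordinal labels cannot increase. This device is taken from the work of Deville and Madiedo \cite{DMad} and its predecessors \cite{DMat,P}, where the pieces are slices. The use of such a convergence statement to obtain differentiability everywhere goes back to \cite{MZ}.
\end{rem}

Section 2 contains three elementary lemmas on gradients. In Section 3 we turn a stable family into a sequence of slicings and prove Theorem \ref{exist}. In Sections 4 and 5 we show, under an assumption on the hyperplane sections of $K$, that continua and ranges of gradients give rise to stable families. The last section completes the proof of Theorem \ref{main} by induction on the dimension and derives the corollaries.

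\section{Gradients.}

We shall freely use the following facts. The convex hull of an open set is open. A convex set with nonempty interior has the same interior as its closure and the same closure as its interior. If a convex set $P$ meets the interior of a ball $V$, then $\aff(P\cap V)=\aff P$.

The first lemma is a weak form of the Darboux property of \cite{M}.

\begin{lem}\label{touch}
Let $u$ be differentiable on an open set $\Omega$, let $B\subset\Omega$ be an open ball and let $z\in\Omega\cap\partial B$. Then $\nabla u(z)\in\overline{\nabla u(B)}$.
\end{lem}

\begin{proof}
We may assume that $u(z)=0$ and $\nabla u(z)=0$. Given $\delta>0$, take a ball $B(c,r)\subset B$ with $z$ on its boundary, so small that its closure lies in $\Omega$ and $|u|\leqslant\delta r/3$ there. The minimum of $u+\delta|\cdot-c|$ on this closed ball is attained at an interior point $y$, and $|\nabla u(y)|\leqslant\delta$.
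\end{proof}

The second lemma is a maximum principle which is local in the space of gradients. It assumes nothing about the values of $\nabla u$ outside $V$.

\begin{lem}\label{maxp}
Let $u$ be differentiable on an open set $O$, let $V$ be a closed ball and let $Z$ be a nonempty closed convex set. Assume that $\nabla u(y)\in Z$ for every $y$ such that $\nabla u(y)\in\partial V$, and for almost every $y$ such that $\nabla u(y)\in V$. Then $\nabla u(O)\cap V\subset Z$.
\end{lem}

\begin{proof}
After a translation and the subtraction of an affine function, we may assume that $V$ has center $0$ and radius $R$, that $0\in O$, $u(0)=0$, and that $p=\nabla u(0)$ satisfies $|p|<R$. We must show that $p\in Z$. Write $u=\langle p,\cdot\rangle+w$ and $2\kappa=R-|p|$. Choose a closed ball $B\subset O$ centered at $0$ on which $|w(y)|\leqslant\kappa|y|$, and consider the Lipschitz function
$$v(x)=\min_{y\in B}\bigl(u(y)+R|x-y|\bigr),\qquad x\in B.$$
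Let $y$ be a minimizer for $x$. From $v(x)\leqslant u(x)$ we get
$$2\kappa|x-y|\leqslant w(x)-w(y)\leqslant\kappa(|x|+|y|),$$
so $|y|\leqslant3|x|$. Since $w(y)\leqslant v(x)-\langle p,x\rangle\leqslant w(x)$, it follows that $v(0)=0$ and that $v$ is differentiable at $0$ with gradient $p$.

If $x$ is near $0$, then $y\in\Int B$. Hence $|\nabla u(y)|\leqslant R$, with equality if $y\ne x$. Moreover $v(x+h)-v(x)\leqslant u(y+h)-u(y)$ for small $h$, so $\nabla v(x)=\nabla u(y)$ if $v$ is differentiable at $x$. By the assumptions, $\nabla v\in Z$ almost everywhere near $0$. Thus, if $\langle\cdot,e\rangle\leqslant c$ on $Z$, then $v(te)\leqslant ct$ for small $t>0$, and $\langle p,e\rangle\leqslant c$. This proves that $p\in Z$.
\end{proof}

The third lemma is the basic step of convex integration for scalar functions, see \cite{G,DaM}. We recall its proof.

\begin{lem}\label{perturb}
Let $U$ be open and $C=\conv U$. Let $B$ be an open ball, let $v\in C^1(B)$ satisfy $\nabla v(B)\subset C$, and let $0<\delta<1$. There is $\psi\in C_c^\infty(B)$ such that $|\psi|\leqslant\delta\dist(\cdot,\R^n\setminus B)^2$, $\nabla(v+\psi)\in C$ on $B$, and
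$$\lambda\{x\in B;\ \nabla(v+\psi)(x)\in U\}>(1-\delta)\lambda(B).$$
\end{lem}

\begin{proof}
Fix $x\in B$ and $p=\nabla v(x)$. Since $U$ is open, there are $z_1,\dots,z_N\in U$ whose convex hull $S$ contains $p$ in its interior. The piecewise affine function
$$\theta_0(y)=\min\bigl\{0,\ \max_i\langle z_i-p,y\rangle-1\bigr\}$$
is supported by a compact polytope, on which $p+\nabla\theta_0\in\{z_1,\dots,z_N\}$ almost everywhere. By Vitali's theorem, finitely many copies $\rho\theta_0((\cdot-b)/\rho)$ have disjoint supports which lie in the open unit ball and cover as much of it as we wish. Adding them and mollifying, we get $\theta\in C^\infty_c(B(0,1))$ such that $p+\nabla\theta\in S$ everywhere, and $p+\nabla\theta\in\{z_1,\dots,z_N\}$ on a proportion greater than $1-\delta/2$ of $B(0,1)$.

Let $\theta_{x,r}=r\theta((\cdot-x)/r)$. For all small $r$, we have $|\theta_{x,r}|\leqslant\delta\dist(\cdot,\R^n\setminus B)^2$, and $\nabla(v+\theta_{x,r})$ lies in $C$ on $B(x,r)$ and in $U$ on a proportion greater than $1-\delta/2$ of this ball. Choose finitely many disjoint such balls covering a proportion greater than $1-\delta/2$ of $B$, and add the corresponding functions.
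\end{proof}

\section{A sequence of slicings.}

Let $K$ fill the cell $C$. Fix a $K$-stable family $\F$ and $(U,C)\in\F$ with $U\subset K$. We may add to $\F$ all the pairs $(D,D)$, since they satisfy (a) and (b) trivially.

Given $(U^0,C^0)\in\F$ and $\varepsilon>0$, there is a transfinite sequence of pairs $(U_\alpha,C_\alpha)\in\F$ with
$$C^0=\bigcup_\alpha C_\alpha,\qquad\diam C_\alpha<\varepsilon,\qquad U_\alpha\subset U^0\cup\bigcup_{\beta<\alpha}C_\beta .$$
Indeed, begin with pairs $(D,D)$, where the sets $D$ are small balls whose union is $U^0$. Then apply (b) to $L=\bigcup_{\beta<\alpha}C_\beta$ as long as this set is not $C^0$.

We iterate this operation, starting from $(U_\emptyset,C_\emptyset)=(U,C)$. We obtain pairs $(U_s,C_s)\in\F$ indexed by a tree $T$ of finite sequences of ordinals. Let $|s|$ be the length of $s$. We write $t\prec s$ if $|t|=|s|$ and $t$ is lexicographically smaller than $s$. By construction:
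\begin{itemize}
\item[(S1)] $C_s$ is the union of the cells $C_t$, where $t$ runs over the immediate successors of $s$, and $\diam C_s<1/|s|$ if $s\neq\emptyset$.
\end{itemize}
By induction on $|s|$ we have $U_s\subset U\cup\bigcup_{t\prec s}C_t$. Since $U\subset K$, condition (a) gives:
\begin{itemize}
\item[(S2)] If $\overline{C_s}\cap K=\emptyset$, then $C_s=\conv U_s$ and $U_s\subset\bigcup_{t\prec s}C_t$.
\end{itemize}

The next lemma is the convergence statement that we need.

\begin{lem}\label{converge}
Let $(s_m)$ be a sequence in $T$ such that, for each $m$, either $s_{m+1}\prec s_m$ or $s_{m+1}$ is an immediate successor of $s_m$. Then the second case occurs infinitely often, and there is $p\in\overline C$ such that $\sup\{|q-p|;\ q\in C_{s_m}\}\to0$.
\end{lem}

\begin{proof}
Each level of $T$ is well ordered by $\prec$, which gives the first assertion. Fix $k$. The restriction of $s_m$ to its first $k$ terms is defined for large $m$ and is nonincreasing, so it is eventually equal to some $t_k$. Thus $C_{s_m}\subset C_{t_k}$ for large $m$. The sets $\overline{C_{t_k}}$ decrease to a point $p$, which has the required property.
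\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We may assume that $\eta\leqslant1$. Put $u_0=\varphi$ and $\Omega_0=\Omega$. For $m\geqslant1$ we construct a family $\mathcal B_m$ of disjoint open balls of radius at most $1/m$, whose union $\Omega_m\subset\Omega_{m-1}$ has full measure in $\Omega$. Each $B\in\mathcal B_m$ has a label $s(B)\in T$ and a function $\psi_B\in C_c^\infty(B)$, and we set
$$u_m=u_{m-1}+\sum_{B\in\mathcal B_m}\psi_B.$$
We require that $|\psi_B|\leqslant\eta2^{-m}\dist(\cdot,\R^n\setminus B)^2$, and that on $B$ both $u_{m-1}$ and $u_m$ are of class $C^1$ with gradient in $C_{s(B)}$.

\smallskip\noindent\textbf{Construction.}
Choose $\mathcal B_1$ by Vitali's theorem, with all labels equal to $\emptyset$. Suppose that $B\in\mathcal B_m$ has label $s$, and that $u_{m-1}$ is $C^1$ on $B$ with gradient in $C_s$. We define $\psi_B$ and the balls of $\mathcal B_{m+1}$ contained in $B$.

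If $\overline{C_s}$ meets $K$, let $\psi_B=0$. By (S1) and Vitali's theorem, almost all of $B$ is covered by disjoint small balls, on each of which $\nabla u_m$ stays in $C_t$ for some immediate successor $t$ of $s$. We take this $t$ as the label.

If $\overline{C_s}$ does not meet $K$, let $\psi_B$ be given by Lemma \ref{perturb}, applied to $U_s$, $u_{m-1}$ and $\delta=\eta2^{-m}$. By (S2), a proportion greater than $1-2^{-m}$ of $B$ is covered by finitely many disjoint small balls, on each of which $\nabla u_m$ stays in $C_t$ for some $t\prec s$. We take this $t$ as the label. We cover almost all the rest of $B$ by balls labelled by immediate successors of $s$, as in the first case, and we call these last balls \emph{exceptional}.

\smallskip\noindent\textbf{Differentiability.}
Let $d_m=\dist(\cdot,\R^n\setminus\Omega_m)$. The boundary of a ball of $\mathcal B_m$ does not meet $\Omega_m$, so $d_{m+1}\leqslant d_m\leqslant1$. Thus $(u_m)$ converges uniformly to a function $u$, and
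\begin{equation}\label{tail}
|u-u_m|\leqslant\eta\, d_{m+1}^2\qquad(m\geqslant0).
\end{equation}
For $m=0$ this gives the estimate in the statement. If $x\in\Omega_m\setminus\Omega_{m+1}$, then $u_m$ is $C^1$ near $x$ and $d_{m+1}(y)\leqslant|y-x|$. So $u$ is differentiable at $x$, with $\nabla u(x)=\nabla u_m(x)\in C$.

Now let $x\in\bigcap_m\Omega_m$. Let $B_m$ be the ball of $\mathcal B_m$ containing $x$, and $s_m=s(B_m)$. Lemma \ref{converge} gives a point $p\in\overline C$ such that $\varepsilon_m=\sup\{|q-p|;\ q\in C_{s_m}\}\to0$. For $y\in B_2\setminus\{x\}$, let $m$ be such that $y\in B_m\setminus B_{m+1}$. Note that $m\to\infty$ as $y\to x$. The segment $[x,y]$ lies in $B_m$ and meets $\partial B_{m+1}$, so $d_{m+1}\leqslant|y-x|$ at both of its ends. By the mean value theorem for $u_m$ and \eqref{tail},
$$|u(y)-u(x)-\langle p,y-x\rangle|\leqslant\varepsilon_m|y-x|+2\eta|y-x|^2.$$
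Hence $u$ is differentiable at $x$ and $\nabla u(x)=p$.

\smallskip\noindent\textbf{The inclusion.}
The exceptional balls of $\mathcal B_{m+1}$ cover a proportion at most $2^{-m}$ of each ball of $\mathcal B_1$. By the Borel--Cantelli lemma, almost every $x$ lies in all the sets $\Omega_m$ and in only finitely many exceptional balls. For such an $x$, Lemma \ref{converge} gives infinitely many $m$ for which $s_{m+1}$ is a successor of $s_m$ and $B_{m+1}$ is not exceptional. For these $m$, the set $\overline{C_{s_m}}$ meets $K$, so $\dist(\nabla u(x),K)\leqslant\varepsilon_m$. Therefore $\nabla u(x)\in K$.
\end{proof}

\section{Saturated sets.}

We now look for stable families. It is useful to restate condition (b).

\begin{defn}
Let $\F$ be a family of pairs and $C$ a cell. An open set $L\subset C$ is \emph{$\F$-saturated in $C$} if there is $\varepsilon>0$ such that $C'\subset L$ whenever $(U',C')\in\F$, $U'\subset L$, $C'\subset C$ and $\diam C'<\varepsilon$.
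\end{defn}

Condition (b) says that $C$ is the only $\F$-saturated set in $C$ which contains $U$. When a saturated set is given, $\varepsilon$ will denote a number as in this definition.

Let $\F_0$ be the family of the pairs $(U,\conv U)$, where $U$ is nonempty, open and connected. The following lemma is a variant of the Tietze--Nakajima theorem on locally convex sets.

\begin{lem}\label{tietze}
If $L$ is $\F_0$-saturated in $C$, its components are convex. Consequently $\F_0$ is $K$-stable for every $K$.
\end{lem}

\begin{proof}
It suffices to show that $[a,b]\cup[b,c]\subset L$ implies $[a,c]\subset L$. If $\diam\{a,b,c\}<\varepsilon$, this follows from saturation, applied to a thin neighborhood of $[a,b]\cup[b,c]$.

Suppose that it fails for some $a,b,c$, which are then not collinear. Replace $c$ by the point $c'$ of $[b,c]$ nearest to $b$ such that $[a,c']\not\subset L$. Then the triangle $abc$, with its side $[a,c]$ removed, lies in $L$. Let $z$ be the point of $[a,c]\setminus L$ nearest to $a$. It differs from $a$ and $c$. We can thus choose affine coordinates in the plane of the triangle such that $z=(0,0)$, the set $[-1,1]^2$ has diameter less than $\varepsilon$, and $L$ contains $[-1,0)\times\{0\}$ and $[-1,1]\times[-1,0)$. For small $\delta>0$, the segments joining $(0,-1)$ to $(-1,\delta)$ and to $(1,-\delta)$ lie in $L$. By the first case $z\in L$, a contradiction.

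Finally, if $(U,C)\in\F_0$ and $L\supset U$ is saturated in $C$, then the component of $L$ containing $U$ contains $\conv U=C$.
\end{proof}

Call \emph{test set} of $K$ a set which is either a continuum contained in $K$, or of the form $\nabla u(B)$, where $u$ is differentiable on an open ball $B$ and $\nabla u\in K$ almost everywhere. Until the end of Section 5, $K$ is a closed set such that
\begin{equation}\tag{H}
\conv M\subset K\ \text{ for every test set $M$ contained in a hyperplane.}
\end{equation}

If $U$ is open, a nonempty closed convex set $P$ is called \emph{$U$-admissible} if $P\subset K$ or $\emptyset\neq\Int P\subset U$. If such a set meets the interior of a closed ball $V$, then $P\cap V$ is also $U$-admissible. Let $\F_1$ be the family of the pairs $(U,C)$ for which there are a continuum $M$ and a family $(P_i)$ of $U$-admissible sets such that
\begin{equation}\label{F1}
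M\subset\bigcup_iP_i,\qquad M\cap P_i\ne\emptyset\ \text{ for all }i,\qquad C=\Int\conv\bigcup_iP_i .
\end{equation}

The next lemma says that, for a saturated set, admissible sets merge into disjoint convex pieces which no continuum can join.

\begin{lem}\label{blocks}
Let $L$ be $(\F_0\cup\F_1)$-saturated in $C$. There is a family of pairwise disjoint $L$-admissible subsets of $\overline C$, called \emph{blocks}, such that:
\begin{itemize}
\item[(i)] every $L$-admissible subset of $\overline C$ lies in a block;
\item[(ii)] the interior of every block lies in $L$;
\item[(iii)] every continuum contained in the union of the blocks lies in one block.
\end{itemize}
\end{lem}

\begin{proof}
In this proof, admissible means $L$-admissible and contained in $\overline C$. The letter $D$ denotes a component of $L$. By Lemma \ref{tietze}, $\overline D$ is admissible.

\smallskip\noindent
\emph{Claim 1.} Let $M$ be a continuum of diameter less than $\varepsilon/3$, and let $V$ be the closed ball of radius $\varepsilon/3$ centered at a point of $M$. Let $(P_i)$ be admissible sets which cover $M$ and all meet $M$. If $\bigcup_iP_i$ is not contained in a hyperplane, there is $D$ such that $P_i\cap V\subset\overline D$ for all $i$.

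Indeed, each $P_i$ meets $\Int V$, so $C'=\Int\conv\bigcup_i(P_i\cap V)$ is nonempty and $(L\cap C',C')\in\F_1$. Since $C'\subset C$ and $\diam C'<\varepsilon$, the cell $C'$ lies in $L$, hence in some $D$.

\smallskip\noindent
\emph{Claim 2.} An admissible set $P$ which meets $\overline D$ is contained in $\overline D$.

For $z\in P\cap\overline D$, apply Claim 1 to $M=\{z\}$ and the two sets $P$, $\overline D$. The closure of the resulting component meets $D$, so this component is $D$. Thus $P\cap\overline D$ is both open and closed in $P$, which proves the claim.

\smallskip
In particular, the sets $\overline D$ are pairwise disjoint. They are the blocks of the first kind. Let $K^*=(K\cap\overline C)\setminus\bigcup_D\overline D$, and for $a\in K^*$ let
$$P_a=\{b\in\overline C;\ [a,b]\subset K\}.$$
If $b,c\in P_a$, then $[b,a]\cup[a,c]$ lies in a hyperplane, by Claim 1 with $M=\{a\}$. By (H), the triangle $abc$ lies in $K$. So $P_a$ is the largest convex subset of $K\cap\overline C$ containing $a$, and it is closed. It is contained in $K^*$ by Claim 2, and it has empty interior by Claim 1. By maximality, two such sets are equal or disjoint. They are the blocks of the second kind. Assertions (i) and (ii) follow.

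Call a continuum \emph{bad} if it lies in the union of the blocks but not in one block. A continuum $M$ of diameter less than $\varepsilon/3$ is not bad. Indeed, apply Claim 1 to the blocks which meet $M$. Either $M$ lies in some $\overline D$, or these blocks lie in a hyperplane. In the latter case $M\subset K^*$, and (H) shows that $M$ lies in some $P_a$. By repeated bisection, (iii) is thus a consequence of the following statement.

\smallskip\noindent
\emph{Claim 3.} Let a hyperplane $\Pi$ cut a closed box into two closed boxes $R^+$ and $R^-$. If $R^+\cup R^-$ contains a bad continuum $M$, then so does $R^+$ or $R^-$.

Suppose not. Let $\mathcal S$ be the collection of the components of $M\cap R^+$ and of $M\cap R^-$. Each $S\in\mathcal S$ lies in one block. Since $M$ is contained in neither box, each $S$ meets $\Pi$: in a continuum, every component of a proper closed subset meets the boundary of that subset \cite[Chapter V]{N}. So
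$$S^*=\Pi\cap\conv S$$
is a nonempty convex subset of the block containing $S$. The set $N=\bigcup_{S\in\mathcal S}S^*$ lies in $R^+$ and in the union of the blocks, and it meets the same blocks as $M$. We reach a contradiction by showing that it is a continuum.

Every sequence $(S_k)$ in $\mathcal S$ has a subsequence which stays in one of the two boxes and converges in the Hausdorff metric. The limit is a continuum, so it is contained in some $S\in\mathcal S$. Along this subsequence, cluster points of sequences $x_k\in S_k$ belong to $S$, and cluster points of sequences $z_k\in S_k^*$ belong to $S^*$. This shows that $N$ is compact.

Suppose that $N$ is the union of two disjoint nonempty closed sets $N_1$, $N_2$. Each $S^*$ lies in one of them. Put $M_j=\bigcup\{S;\ S^*\subset N_j\}$. These two sets are nonempty and cover $M$, and they are closed by the preceding paragraph. They are disjoint, because a common point of two distinct members $S_1,S_2$ of $\mathcal S$ lies in $\Pi$, hence in $S_1^*\cap S_2^*$. This is impossible since $M$ is connected.
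\end{proof}

\begin{prop}\label{continua}
The family $\F_0\cup\F_1$ is $K$-stable. In particular, if $M\subset K$ is a continuum which is not contained in a hyperplane, then $K$ fills $\Int\conv M$.
\end{prop}

\begin{proof}
Let $(U,C)\in\F_1$, with $M$ and $(P_i)$ as in \eqref{F1}. All the $P_i$ lie in $\overline C$. If $\overline C\cap K=\emptyset$, they all lie in $\overline U$, so $C=\conv U$. This is (a). Let $L\supset U$ be saturated in $C$. By Lemma \ref{blocks}, each $P_i$ lies in a block, and $M$ lies in one block. This block contains all the $P_i$, hence $C$, and so $L=C$. This is (b). For the last assertion, take $U=\emptyset$ and let the $P_i$ be the singletons of $M$.
\end{proof}

\section{Truncations.}

We now prove the corresponding statement for the range of a gradient. We still assume (H).

\begin{prop}\label{ranges}
Let $u$ be differentiable on a connected open set $\Omega$, with $\nabla u\in K$ almost everywhere. If $\nabla u(\Omega)$ is not contained in a hyperplane, then $K$ fills $\Int\conv\nabla u(\Omega)$.
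\end{prop}

Put $g=\nabla u$. Since $g$ need not be continuous, we cannot obtain small cells just by restricting it to small balls. We shall keep $g$ on a closed set where it varies little, and replace it elsewhere by small parts of blocks. Let $F_0$ be the set of the points of $\Omega$ which have no neighborhood whose image under $g$ lies in a hyperplane.

\begin{defn}
A \emph{truncation} $(O,F,V,\Phi)$ consists of an open ball $O\subset\Omega$, a nonempty relatively closed set $F\subset O$ with $F\subset F_0$, a closed ball $V$, and a map $\Phi$ from $O$ to the nonempty closed convex subsets of $V$, such that:
\begin{itemize}
\item[(T1)] $\Phi(y)=\{g(y)\}\subset\Int V$ for $y\in F$;
\item[(T2)] $\Phi$ is locally constant on $O\setminus F$;
\item[(T3)] for all $y\in O$ we have $g(y)\in\aff\Phi(y)$, and $g(y)\in\Phi(y)$ if $g(y)\in V$.
\end{itemize}
We also allow the \emph{trivial truncation}, in which $O=F=\Omega$, $V=\R^n$ and $\Phi(y)=\{g(y)\}$. It satisfies (T1)--(T3) as well.
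\end{defn}

For every truncation, $g(O)$ is not contained in a hyperplane. So, by (T3),
$$C_\Phi=\Int\conv\bigcup_{y\in O}\Phi(y)$$
is a cell. Let $\F_2$ be the family of all pairs $(U,C_\Phi)$ such that $\Phi(y)$ is $U$-admissible for every $y\in O\setminus F$. It contains $(\emptyset,\Int\conv g(\Omega))$.

\begin{proof}[Proof of Proposition \ref{ranges}]
We show that $\F=\F_0\cup\F_1\cup\F_2$ is $K$-stable. By Proposition \ref{continua}, we need only consider a pair $(U,C)\in\F_2$, associated with a truncation $(O,F,V,\Phi)$.

\smallskip\noindent\textbf{Condition (a).}
Assume that $\overline C\cap K=\emptyset$. Since $g(F)\subset\overline C$, the set $F$ is null, and in particular the truncation is not trivial. For $y\in O\setminus F$, the set $\Phi(y)$ is not contained in $K$, so it lies in $Z=\overline{\conv U}$. By (T1) and (T3), Lemma \ref{maxp} applies to $O$, $V$ and $Z$. It gives $g(F)\subset Z$. Hence $C\subset\Int Z=\conv U$.

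\smallskip\noindent\textbf{Condition (b).}
Let $L\supset U$ be $\F$-saturated in $C$, and consider the blocks of Lemma \ref{blocks}. Call $y\in O$ \emph{regular} if some block $P(y)$ contains $\Phi(y')$ for all $y'$ near $y$. The regular points form an open set on which $P(y)$ is locally constant. If all points are regular, then one block contains every $\Phi(y)$, because $O$ is connected. This block contains $C$, so $L=C$ as required.

Suppose then that the set $F'$ of the irregular points is nonempty. By (T2) and Lemma \ref{blocks}(i), $F'\subset F$. We also have $F'\subset F_0$. This needs a proof only for the trivial truncation. In that case, by (H), each $y\notin F_0$ is the center of a ball $B$ such that $\overline{\conv g(B)}\subset K$. This convex set lies in a block, so $y$ is regular.

The map $g$ is of the first Baire class and $F'$ is locally compact. Hence the restriction of $g$ to $F'$ is continuous at some $x\in F'$. Choose a closed ball $V'\subset V$ centered at $g(x)$ with $\diam V'<\varepsilon$, and an open ball $O'\subset O$ centered at $x$ such that
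$$g(F'\cap O')\subset\Int V'.$$

We claim that $P(y)$ meets $\Int V'$ for every $y\in O'\setminus F'$. Let $G$ be the component of $y$ in $O'\setminus F'$. It has a boundary point in $O'$, which belongs to $F'$. Take a point of $G$ very near to it, and let $B$ be the largest open ball with this center which misses $F'$. Then $B\subset G$, and $\partial B$ contains a point of $F'\cap O'$. By Lemma \ref{touch}, there is $y'\in B$ with $g(y')\in\Int V'$. By (T3), $g(y')\in\Phi(y')\subset P(y')=P(y)$, which proves the claim.

Now define
$$\Phi'(y)=\{g(y)\}\ \text{ if }y\in F'\cap O',\qquad\Phi'(y)=P(y)\cap V'\ \text{ if }y\in O'\setminus F'.$$
For $y\in O'\setminus F'$, the claim shows that $\Phi'(y)$ is $L$-admissible and that
$$g(y)\in\aff\Phi(y)\subset\aff P(y)=\aff\Phi'(y).$$
If moreover $g(y)\in V'$, then $g(y)\in\Phi(y)\cap V'\subset\Phi'(y)$. So $(O',F'\cap O',V',\Phi')$ is a truncation. Its cell $C'$ lies in $C\cap V'$, and $(L\cap C',C')\in\F_2$. By saturation $C'\subset L$, so $\overline{C'}$ lies in a block $P^*$.

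If $y\in F'\cap O'$, then $\Phi(y)=\Phi'(y)\subset P^*$. If $y\in O'\setminus F'$, the blocks $P(y)$ and $P^*$ both contain $\Phi'(y)$, so they are equal and again $\Phi(y)\subset P^*$. Thus $x$ is regular, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main} and of its corollaries.}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ fills a convex set $C\not\subset K$. In suitable orthonormal coordinates, $\aff C=\R^d\times\{c\}$. Pick $(p,c)\in C\setminus K$. Apply Theorem \ref{exist} in $\R^d$ to the set $\{q;\ (q,c)\in K\}$, with $\Omega=\R^d\setminus\{0\}$, $\varphi=\langle p,\cdot\rangle$ and $\eta=1$. Extend the resulting function $v$ by $v(0)=0$. Since $|v(x)-\langle p,x\rangle|\leqslant|x|^2$, it is differentiable at $0$ with gradient $p$. The function $u(x,x')=v(x)+\langle c,x'\rangle$ is differentiable on $\R^n$, $\nabla u\in K$ almost everywhere, and $\nabla u(0)\notin K$.

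For the converse, we prove the following statement by induction on $n$.
\begin{itemize}
\item[$(*)$] If a closed set $K\subset\R^n$ contains every convex set that it fills, then it contains the convex hull of each of its test sets.
\end{itemize}
Such a set $K$ is then clearly a Denjoy--Clarkson set.

We first check (H). It is trivial if $n=1$. Let $n\geqslant2$, and let $M$ be a test set contained in a hyperplane, say $\R^{n-1}\times\{c\}$. Write $M=M'\times\{c\}$ and $K'=\{q;\ (q,c)\in K\}$. The set $K'$ contains every convex set that it fills, and $M'$ is a test set of $K'$. The latter is clear if $M$ is a continuum in $K$. If $M=\nabla u(B)$, then $u(x,x_n)=v(x)+cx_n$, where $v$ is differentiable on the projection of $B$, and $\nabla v\in K'$ almost everywhere by Fubini's theorem. The induction hypothesis gives $\conv M'\subset K'$, so (H) holds.

Now let $M$ be a test set which is not contained in a hyperplane. By Proposition \ref{continua} or Proposition \ref{ranges}, $K$ fills $\Int\conv M$. So $K$ contains this cell and its closure, and $\conv M\subset K$.
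\end{proof}

\begin{proof}[Proof of Corollary \ref{components}]
(i) By Theorem \ref{main} and $(*)$, the components of the compact sets $K_m=K\cap\overline B(0,m)$ are convex. Recall that if no component of a compact metric space meets both of two closed sets, then the space splits into two disjoint closed parts, one containing each set \cite[Chapter V]{N}.

Let $a,b\in K$ with $[a,b]\not\subset K$. For some $m$, we can write $K_m=A_m\cup B_m$ with $A_m$, $B_m$ closed and disjoint, $a\in A_m$ and $b\in B_m$. No component of $K_{m+1}$ meets both $A_m$ and $B_m$, since its intersection with $\overline B(0,m)$ is convex. So the partition extends to $K_{m+1}$, and so on. We obtain a partition of $K$ into two closed sets which separates $a$ from $b$. Hence two points of the same component of $K$ are joined by a segment in $K$, which proves (i).

(ii) The condition is necessary, because closed balls are Denjoy--Clarkson sets. Conversely, suppose that $K$ is not a Denjoy--Clarkson set. It fills some $C\not\subset K$, and we work in $\aff C$. Apply (b) with $L=C\cap\Int K$. We get an arbitrarily small cell $C'\subset C$ which is filled by $K$ and not contained in $K$. By iteration we get a decreasing sequence $(C_j)$ of such cells, with diameters tending to $0$. By (a) their closures meet $K$, so they shrink to a point $a\in K$. If $V$ is a closed ball centered at $a$, then $\overline{C_j}\subset V$ for some $j$. Keeping in the stable family only the pairs whose cell lies in $C_j$, we see that $K\cap V$ fills $C_j$. So $K\cap V$ is not a Denjoy--Clarkson set.

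(iii) If the components are convex and form a locally finite family, then $K\cap V$ is convex for all small closed balls $V$ centered at a given point of $K$. So (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cantor}]
Identify $\R^2$ with $\mathbb C$. Let $\rho$ be the radius of an open disc contained in the triangle with vertices $0$ and $\pm\frac14+\frac i{16}$. For a large integer $N$, put $r=1/(\rho N)$ and
$$A=\Bigl\{t+it^2;\ t=\frac j{4N},\ j\in\mathbb Z,\ |j|\leqslant N\Bigr\},\qquad K=\Bigl\{\sum_{k\geqslant0}(ir)^ka_k;\ a_k\in A\Bigr\}.$$
Suppose that two distinct sequences $(a_k)$ and $(a_k')$ give the same sum. We may assume that $a_0\neq a_0'$. Then $v=a_0-a_0'$ and $w=ir(a_1-a_1')$ satisfy $|v+w|\leqslant2r^2$. On the other hand $|\operatorname{Im}v|\leqslant\frac12|\operatorname{Re}v|$ and $|\operatorname{Re}w|\leqslant|\operatorname{Im}w|$, so
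$$2|v+w|\geqslant|\operatorname{Re}(v+w)|+|\operatorname{Im}(v+w)|\geqslant|\operatorname{Re}v|-|\operatorname{Im}v|\geqslant\frac1{8N}.$$
This is impossible for large $N$. Hence $K$ is homeomorphic to $A^{\mathbb N}$.

Let $D=\Int\conv K$ and $f_a(z)=a+irz$. Since $A\subset K$, the cell $D$ contains a disc of radius $\rho$. Consecutive points of $A$ are at distance less than $1/N=r\rho$, so $\bigcup_{a\in A}f_a(D)$ is connected. Its convex hull is $D$, because $K=\bigcup_af_a(K)$. Add to $\F_0$ the pairs $(\emptyset,f(D))$, where $f$ is a finite, possibly empty, composition of maps $f_a$. They satisfy (a). A set $L$ which is saturated in $f(D)$ for this family contains $f(f'(D))$ for all long enough compositions $f'$. Its components are convex by Lemma \ref{tietze}, so downward induction on the length of $f'$ gives $L=f(D)$. Thus $K$ fills the bounded cell $D\not\subset K$. The first paragraph of the proof of Theorem \ref{main} gives the function $u$, whose gradient stays in $\overline D$.
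\end{proof}

\begin{proof}[Proof of Corollary \ref{HJ}]
If $p\in K$, the linear function solves \eqref{dir}. If $p$ lies in a cell filled by $K$, Theorem \ref{exist} gives an almost classical solution. Conversely, let $u$ be an almost classical solution and assume that $p\notin K$. Then
\begin{equation}\label{inside}
p\in\Int\conv\nabla u(\Omega).
\end{equation}
Otherwise $\langle\nabla u-p,e\rangle\geqslant0$ on $\Omega$ for some $e\neq0$. The function $u-\langle p,\cdot\rangle$ would be monotone on each maximal segment of $\Omega$ parallel to $e$ and would vanish at its ends. It would then vanish identically, and $p$ would belong to $K$.

(ii) In the plane, (H) holds for every closed set. Indeed, a continuum in a line is convex. For test sets of the form $\nabla u(B)$, one reduces to one variable as in the proof of $(*)$ and applies the theorems of Darboux and of Denjoy and Clarkson. By Proposition \ref{ranges}, $K$ fills the cell in \eqref{inside}.

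(i) The set $\overline{\conv K}$ is a Denjoy--Clarkson set, so \eqref{inside} gives $p\in\Int\conv K$. It remains to show that $K$ fills this cell. Let $M$ range over the connected relatively open subsets of $K$, and add to $\F_0$ the following pairs:
\begin{itemize}
\item[-] $(\emptyset,\Int\conv M)$, where $a\in M$;
\item[-] $(U,\Int\conv(U\cup M))$, where $U$ is a cell whose closure meets $M$.
\end{itemize}
They satisfy (a). Let $(U,C)$ be one of them, associated with $M$, and let $L\supset U$ be saturated in $C$ for the enlarged family. Its components are convex. One of them, $D$, satisfies $U\subset D$ and $\overline D\cap M\neq\emptyset$. This is clear for a pair of the second kind. For a pair of the first kind, it holds because $\Int\conv M'\subset L$ when $M'\subset M$ is a small connected relatively open neighborhood of $a$.

Let $z\in M\cap\overline D$. Take a small open ball $B$ centered at $z$ and a connected relatively open set $M'$ with $z\in M'\subset M\cap B$. By saturation, $\Int\conv((D\cap B)\cup M')$ lies in $L$, hence in $D$. So $M'\subset\overline D$. Thus $M\cap\overline D$ is open and closed in $M$, and $M\subset\overline D$. It follows that $C\subset D\subset L$, which is (b). The family is therefore $K$-stable, and it contains $(\emptyset,\Int\conv K)$.
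\end{proof}

\end{document}
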